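\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\PR}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dst}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\OP}{O_{\PR}}
\newcommand{\CM}{\mathrm{CM}_n(\boldsymbol d)}
\newcommand{\UM}{\mathrm{UM}_n(\boldsymbol d)}

\title{The diameter of the configuration model\\ throughout its phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

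\begin{document}
\maketitle

\begin{abstract}
We determine the diameter of the configuration model for every degree sequence in which the number of leaves and the number of non-leaves are both proportional to the number of edges. The degree distribution need not converge, its second moment need not be bounded, and the graph may be at any distance from criticality. The diameter equals $2H+2R+\OP(S)$, where $H$, $R$ and $S$ are deterministic and are obtained by iterating one generating function. The error term cannot be improved in general. For power-law degrees with exponent $\tau\in(3,4)$ and mean forward degree $1+\eps$ just above the critical window, the diameter is asymptotic to $\frac{\tau-1}{\tau-3}\,\eps^{-1}\log(n\eps^{(\tau-1)/(\tau-3)})$. When the second moment is bounded, the results hold for uniform simple graphs as well.
\end{abstract}

\section{Introduction}
The diameter $\diam(G)$ of a finite graph $G$ is the largest graph distance $\dst(i,j)$ between two vertices in the same component. It is decided by a few remote vertices, which the following procedure brings to light.

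\begin{defn}[Pruning]\label{def:prune}
Let $G_0=G$, and obtain $G_{h+1}$ from $G_h$ by deleting every edge that has an endpoint of degree one. We call this a \emph{round}. When the rounds no longer change the graph, the non-isolated vertices form the \emph{core}. Vertices of degree one are \emph{leaves}, and vertices of degree at least three are \emph{branch vertices}.
\end{defn}

In this paper we compute the diameter of random graphs with given degrees by following the pruning procedure. The result (Theorem~\ref{thm:main}) is a single formula that is valid below, inside and above the critical window.

Our starting point is the work of Bhamidi, Dhara, van der Hofstad and Sen \cite{BDHS}. They showed that, in the heavy-tailed critical window, a lower bound on the tail of the degree distribution rules out long thin paths. They deduced that the diameters of the largest components converge after division by $n^{(\tau-3)/(\tau-1)}$. They also gave examples of limiting degree profiles that fail the usual compactness criterion. This leads to two questions. How long are the thin paths when nothing rules them out? And how does the diameter behave on the two sides of the window? For the Erd\H os--R\'enyi graph the second question was answered in \cite{Luc,DKLP,RW}. We answer both for general degrees.

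Earlier work is discussed in Section~\ref{sec:disc}, after the model and the results have been stated.

\subsection{The configuration model}
Let $\boldsymbol d=(d_i)_{i\in[n]}$ be positive integers with even sum $\ell$. All quantities depend on $n$, although the notation does not show it. Attach $d_i$ half-edges to vertex $i$ and pair the $\ell$ half-edges uniformly at random. The resulting multigraph is $\CM$. Conditioned to be simple, it is the uniform simple graph $\UM$ with degrees $\boldsymbol d$. We write $D_n$ for the degree of a uniformly chosen vertex.

\subsection{Main results}
We write $X_n=\OP(b_n)$ if $X_n/b_n$ is tight, and $X_n=\Theta_{\PR}(b_n)$ if $b_n/X_n$ is tight as well. The abbreviation whp means with probability tending to one. We make one assumption.

\begin{assumption}\label{ass}
There is $c_0>0$ such that $\#\{i:d_i=1\}\ge c_0\ell$ and $\#\{i:d_i\ge2\}\ge c_0\ell$ for all $n$.
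\end{assumption}

Define
\begin{equation}
f(x)=\sum_{i\in[n]}\frac{d_i}{\ell}\big(1-(1-x)^{d_i-1}\big),\qquad x\in[0,1].
\end{equation}
Let $\rho$ be the largest fixed point of $f$, and put $\nu=f'(0)$ and $\nu_*=f'(\rho)$. Write $f^h$ for the $h$-th iterate of $f$, and let $v_h=f^h(1)$. The branching process that approximates $\CM$ locally has mean $\nu$. It survives $h$ generations with probability $v_h$, and forever with probability $\rho$. Set
\begin{equation}\label{eq:HS}
\begin{aligned}
H&=\min\{h\ge0:\ \ell\, v_h(v_h-v_{h+1})\le1\},&\qquad S&=\frac1{1-f'(v_H)},\\
R&=\min\{h\ge0:\ f^h(\rho/\sqrt N)\ge\rho/2\},&\qquad N&=\ell\rho^2(1-\nu_*),
\end{aligned}
\end{equation}
with $R=0$ when $N\le4$.

\begin{remark}
The proof gives these quantities the following meaning. Up to $\OP(S)$, pruning takes $H$ rounds. When $N$ is large, the branch vertices of the core carry about $N$ half-edges, and they are joined by paths whose mean length is of order $S$. Two typical points of the core are then at distance about $2R$.
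\end{remark}

\begin{theorem}[Diameter of $\CM$]\label{thm:main}
Under Assumption~\ref{ass}, as $n\to\infty$,
\begin{equation}\label{eq:main}
\diam(\CM)=2H+2R+\OP(S).
\end{equation}
Moreover, $\diam(\CM)=\Theta_{\PR}(H)$, and $H$ is within constant factors of $\int_{v_H}^1\dst x/(x-f(x))$.
\end{theorem}

Janson \cite{Jan} proved that $\liminf_n\PR(\CM\text{ is simple})>0$ whenever $\sum_id_i^2=O(\ell)$. The next result follows at once.

\begin{theorem}[Diameter of $\UM$]
If Assumption~\ref{ass} holds and $\sum_id_i^2=O(\ell)$, then Theorem~\ref{thm:main} holds for $\UM$.
\end{theorem}

We now evaluate \eqref{eq:main} in three settings. The first covers both universality classes with finite variance.

\begin{corollary}[Through the critical window]\label{cor:near}
Suppose that Assumption~\ref{ass} holds, that $\eps:=\nu-1\to0$, and that one of the following holds:
\begin{enumerate}[\upshape(a)]
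\item $(D_n^3)_{n\ge1}$ is uniformly integrable. In this case put $\eta=1/3$.
\item For some $\tau\in(3,4)$ and $b>0$, the quantity $k^{\tau-1}\PR(D_n>k)$ is bounded, and it tends to $b$ whenever $k\to\infty$ with $k=o(n^{1/(\tau-1)})$. In this case put $\eta=(\tau-3)/(\tau-1)$.
\end{enumerate}
Let $L=n|\eps|^{1/\eta}$. Then, for both $\CM$ and $\UM$,
\[
\diam=\begin{cases}
\dfrac{\log L}{\log(1/\nu)}+\OP(1/|\eps|)&\text{if }\eps<0\text{ and }L\to\infty,\\[2mm]
\Theta_{\PR}(n^\eta)&\text{if }L=O(1),\\[1mm]
\dfrac{\log L}{\log\nu}+\dfrac{2\log L}{\log(1/\nu_*)}+\OP(1/\eps)&\text{if }\eps>0\text{ and }L\to\infty.
\end{cases}
\]
In the last case, the diameter divided by $\eps^{-1}\log L$ tends to $1/\eta$ in probability.
\end{corollary}

\begin{corollary}[Strictly supercritical graphs]\label{cor:super}
Suppose that Assumption~\ref{ass} holds.
\begin{enumerate}[\upshape(a)]
\item If $\liminf\nu>1$ and $\sup_n\E[D_n^{2+s}]<\infty$ for some $s>0$, then
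\[
\diam(\CM)=\frac{2\log n}{\log(1/\nu_*)}+\frac{\log n}{\log\nu}+\OP(1).
\]
\item Let $\tau\in(2,3)$. If $k^{\tau-1}\PR(D_n>k)$ is bounded above for all $k\ge1$, and bounded away from zero for $1\le k\le\sqrt n$, then
\[
\diam(\CM)=\frac{2\log n}{\log(1/\nu_*)}+\frac{2\log\log n}{|\log(\tau-2)|}+\OP(1).
\]
\end{enumerate}
\end{corollary}

The third setting is that of \cite{BDHS}, without the lower bound on the tail that is imposed there.

\begin{corollary}[The heavy-tailed window]\label{cor:window}
Let $\tau\in(3,4)$, $\alpha=1/(\tau-1)$ and $\eta=1-2\alpha$. Suppose that Assumption~\ref{ass} holds, $\ell/n\to\mu$, and $n^\eta(\nu-1)\to\lambda\in\mathbb R$. Suppose also that the ranked sequence $(n^{-\alpha}d_i)_i$ converges in $\ell^3$ to a sequence $\boldsymbol\theta\notin\ell^2$. Then
\[
\diam(\CM)=2H+\OP(n^\eta).
\]
Let $\Psi_\theta(u)=\sum_i\theta_i(\e^{-u\theta_i}-1+u\theta_i)$. If $\int^\infty\dst u/\Psi_\theta(u)=\infty$, then $H/n^\eta\to\infty$ and $\diam(\CM)/(2H)\to1$ in probability.
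\end{corollary}

\subsection{Discussion}\label{sec:disc}
\paragraph*{The Erd\H os--R\'enyi graph.}
{\L}uczak \cite{Luc} found the diameter below the critical window. Inside the window, Nachmias and Peres \cite{NP} found its order, and Addario-Berry, Broutin and Goldschmidt \cite{ABG} found its limit law. Above the window, Ding, Kim, Lubetzky and Peres \cite{DKLP} obtained the asymptotics $3\eps^{-1}\log(\eps^3n)$, and Riordan and Wormald \cite{RW} obtained an additive error $\OP(1/\eps)$. Theorem~\ref{thm:main} has that precision for general degrees. The non-degenerate limit laws known in the critical window show that $\OP(S)$ cannot in general be replaced by a smaller error.

\paragraph*{Prescribed degrees.}
For a fixed limiting degree distribution away from criticality, Fernholz and Ramachandran \cite{FR} found the diameter up to $o(\log n)$. Corollary~\ref{cor:super} reduces this error to $\OP(1)$. Inside the window, scaling limits that control the diameter were proved under regularity conditions in \cite{BS,BDHS,CG,BR2}. An integral like the one in Theorem~\ref{thm:main} appears in Blanc-Renaudie's upper bound on the height of trees with given degrees \cite{BR1}. Bounds on the diameter of giant components for very general degree sequences are given in \cite{ARY}. Just above the window the size of the giant is known \cite{HJL}, but to our knowledge its diameter had not been determined for heavy-tailed degrees.

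\paragraph*{What is not covered.}
Some assumption on the leaves is necessary. For example, when all degrees are at least three we have $H=0$, and the diameter contains a further term of order $\log\log n$; see \cite{CGH} for the scale-free case. We do not treat simple graphs with unbounded second moment, and we do not identify a limit law for the error in \eqref{eq:main}.

\paragraph*{Proof ideas.}
The usual approach compares neighborhoods with a branching process on events of very small probability. This is delicate when the supply of high-degree vertices can be exhausted. We instead prune the whole graph, and show that the number of leaves after $h$ rounds stays close to $\ell v_h(v_h-v_{h+1})$. If $N$ is bounded, then only $\OP(S)$ edges remain after $H-O(S)$ rounds, which gives the upper bound immediately. If $N$ is large, the core is a configuration model that is independent of the deleted trees, given its degrees. We show that the core has too few remote points to compete with the deepest trees.

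Several tools are borrowed. The continuous-time pruning is that of Janson and Luczak \cite{JL}, and the number of parallel rounds has been studied for $k$-cores by Gao and Molloy \cite{GM}. The division of a longest geodesic into two slow ends and a typical middle part goes back to \cite{FR,RW,DKLP}. The products used in Section~\ref{sec:core} are versions of the Seneta--Heyde martingale \cite{Hey}.

\paragraph*{Organization of this paper.}
Section~\ref{sec:proof} states three propositions and deduces Theorem~\ref{thm:main} from them. The two that concern pruning are proved in Section~\ref{sec:prune}, and the one that concerns distances in Section~\ref{sec:core}. Section~\ref{sec:cor} proves the corollaries. Elementary estimates are collected in the appendix.

\section{Proof of the diameter formula}\label{sec:proof}
In Sections~\ref{sec:proof}--\ref{sec:core} and the appendix, $c$ and $C$ are positive constants that depend only on $c_0$ and may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$. Put
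\[
\Psi(u)=u-f(u),\qquad y(u)=\ell u\Psi(u),\qquad w(u)=\ell u^2\Psi'(u),\qquad \kappa(u)=w(u)-y(u),
\]
and $\chi(u)=w(u)^{3/4}/y(u)$ for $u>\rho$. Thus $H=\min\{h:y(v_h)\le1\}$, $S=1/\Psi'(v_H)\ge1$, and $N=w(\rho)=\kappa(\rho)$. Let $\zeta_h=v_h-\rho$. When $\rho>0$, put
\[
\gamma=1-\nu_*,\qquad\beta=\log(1/\nu_*),\qquad F(x)=f(\rho x)/\rho .
\]
The following facts are proved in the appendix.

\begin{lemma}\label{lem:calc}
Let $u=\rho+z$ with $z>0$, and let $\theta\ge1$. All arguments below are assumed to lie in $[0,1]$.
\begin{enumerate}[\upshape(i)]
\item We have $z\Psi'(u)/2\le\Psi(u)\le z\Psi'(u)$, so that $y(u)\asymp w(u)z/u$. Also $f(u)-\rho\ge cz$ and $\nu_*\ge c$.
\item Replacing $z$ by $\theta z$ multiplies $\Psi'$ by a factor in $[1,\theta]$, multiplies $y$ by a factor in $[\theta,\theta^3]$, and multiplies $\chi$ by at most $2\theta^{-1/2}$.
\item We have $\Psi'(\theta u)\le(2\theta-1)\Psi'(u)$, also when $u=\rho$. Hence $\theta^2\le w(\theta u)/w(u)\le2\theta^3$ and $w(u)\le C(y(u)+N)$.
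\item If $N>4$, then $F(x)-x\ge\gamma x(1-x)$, $S\asymp1/\gamma\asymp1/\beta$, and $R\le CS\log N$.
\item If $N>4$ and $v_h\le2\rho$, then $y(v_{h+k})\asymp y(v_h)\e^{-\beta k}$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

In particular, the values of $\zeta_h$, $\Psi(v_h)$ and $y(v_h)$ at consecutive indices are comparable. Therefore $1\le\int_{v_{h+1}}^{v_h}\dst x/\Psi(x)\le C$, which proves the last claim of Theorem~\ref{thm:main}.

Apply Definition~\ref{def:prune} to $G=\CM$. Let $A_h$ be the number of half-edges of $G_h$, let $Y_h$ be its number of leaves, and let $K_h$ be the total degree of its branch vertices. A round only reveals the partners of the leaves. Hence, given the edges deleted in the first $h$ rounds, $G_h$ is a configuration model with its own degrees. The same is true of the core, given all deleted edges.

A round lowers the diameter by at most two, and every leaf of $G_h$ with $h\ge1$ is adjacent in $G_{h-1}$ to a leaf of $G_{h-1}$. Consequently
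\begin{equation}\label{eq:det}
2h+\dst(i,i')\le\diam(G)\le2h+\diam(G_h),
\end{equation}
where the lower bound holds for any two distinct leaves $i,i'$ in the same component of $G_h$.

Our first ingredient says that pruning follows the orbit $(v_h)$.

\begin{proposition}\label{prop:track}
If $\chi(v_h)$ is below a sufficiently small constant and $t\ge1$, then with probability at least $1-C\chi(v_h)-C/t$,
\[
Y_h\asymp y(v_h),\qquad A_h\asymp\ell v_h^2,\qquad K_h\le t\,w(v_h).
\]
\end{proposition}

The other two ingredients concern the case $N\to\infty$. Let $\delta=N^{-0.09}$, and let $h_1$ be the last index with $y(v_{h_1})\ge N^{0.9}$. By Lemma~\ref{lem:calc},
\begin{equation}\label{eq:h1}
\zeta_{h_1}\asymp\rho N^{-0.1},\qquad\chi(v_{h_1})\asymp N^{-0.15},\qquad H=h_1+\frac{0.9\log N}{\beta}+O(S).
\end{equation}
Define $Q_x(b)=b\big(1-x-(1-x)^{b-1}\big)$ for $b\ge3$, and $Q_x(b)=0$ for $b\le2$. Consider a degree sequence $(B_i)$ with $A$ half-edges, $Y$ leaves and $K$ half-edges at branch vertices. We call it \emph{regular} if $Y\le\delta N$ and
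\begin{equation}\label{eq:reg}
A=(1+O(\delta))\ell\rho^2,\qquad K=(1+O(\delta))N,\qquad\frac1A\sum_iQ_x(B_i)=(1+O(\delta))(F(x)-x)
\end{equation}
for all $x\in[N^{-1/2},1/2]$. The implied constants are fixed and sufficiently large. Note that then $K/A=(1+O(\delta))\gamma$.

\begin{proposition}\label{prop:last}
Let $N\to\infty$. There is an event $\mathcal E$ of probability $1-o(1)$ on which the degree sequence of $G_h$ is regular for all $h\ge h_1$, and such that, for $0\le k\le2\beta^{-1}\log N$,
\[
\E[Y_{h_1+k};\mathcal E]\le CN^{0.9}\e^{-\beta k},\qquad\PR(Y_{h_1+k}<2)\le CN^{-0.9}\e^{\beta k}+o(1).
\]
If also $\beta k\ge0.7\log N$, then whp $G_{h_1+k}$ has at most $N^{1/4}$ leaves and none of them lies in a tree component.
\end{proposition}

Let $m=\Lambda_0\sqrt N$, where $\Lambda_0$ is a large constant chosen in Section~\ref{sec:meet}. For a vertex $i$, let $r(i)\le\infty$ be the least $r$ such that the branch vertices within distance $r$ of $i$ have total degree at least $m$.

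\begin{proposition}\label{prop:core}
Let $N\to\infty$. Consider a configuration model with a regular degree sequence, two of its vertices $i\ne i'$, and a fixed $\Lambda\ge1$. If there are no leaves, then:
\begin{enumerate}[\upshape(i)]
\item For $1\le a\le\log N$, the probability that the component of $i$ is not a cycle and $r(i)>R+a/\beta+2$ is at most $C\e^{-1.4a}$.
\item For $b\ge0$, $\ \PR\big(\dst(i,i')>r(i)+r(i')+b/\beta+4\big)\le\e^{-30b}+\e^{-c\sqrt N}$.
\item The component of $i$ is a cycle with probability at most $1/K$. The probability that some component is a cycle of length at least $\Lambda S$ is at most $C\e^{-c\Lambda}$.
\end{enumerate}
If instead $i$ and $i'$ are leaves and $Y\le N^{1/4}$, then:
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{3}
\item $\PR\big(\dst(i,i')\le2R-2\lceil\Lambda S\rceil\big)\le C\e^{-c\Lambda}+o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
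By passing to subsequences, we may assume that $N$ is bounded or tends to infinity. Throughout, $\Lambda$ is a large constant.

\medskip\noindent\emph{Case 1: $N$ is bounded.}
Here $R=O(S)$. Take $\Lambda>1+\sup_nN$, and let $h$ be the last index with $y(v_h)\ge\Lambda$. Lemma~\ref{lem:calc} gives
\[
y(v_h)\asymp w(v_h)\asymp\Lambda,\qquad\chi(v_h)\le C\Lambda^{-1/4},\qquad\zeta_h\le C\Lambda\zeta_H .
\]
For $j<H$ we have $\zeta_{j+1}\le(1-1/(2S))\zeta_j$, so $H-h\le CS\log\Lambda$. Also $\ell v_h^2=w(v_h)/\Psi'(v_h)\le C\Lambda S$. By Proposition~\ref{prop:track}, with probability $1-O(\Lambda^{-1/4})$,
\[
Y_h\asymp\Lambda,\qquad A_h\le C\Lambda S,\qquad K_h\le C\Lambda^{3/2}.
\]
Since $\diam(G_h)\le A_h$, \eqref{eq:det} gives $\diam(G)\le2H+C\Lambda S$.

Suppressing the vertices of degree two in $G_h$ produces a uniform pairing of the other $Y_h+K_h$ half-edges. By \eqref{eq:J} in the appendix and Chebyshev's inequality, two leaves are paired with probability $1-O(\Lambda^{-1/2})$. In that event $\diam(G)\ge2h\ge2H-CS\log\Lambda$. This proves \eqref{eq:main}.

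Next consider the indices $j<h$ with $\zeta_{j+1}\le2\zeta_h$. For large $n$, these steps together reduce $\zeta$ by a factor of at least two. Each of them has $\zeta_{j+1}/\zeta_j\ge\exp(-C\Psi'(v_j))\ge\exp(-C\Lambda/S)$. Hence $h\ge cS/\Lambda$. It follows that $S=O(H)$ and that $h/H$ is bounded below for each fixed $\Lambda$. Therefore $\diam(G)=\Theta_{\PR}(H)$.

\medskip\noindent\emph{Case 2: $N\to\infty$, upper bound.}
Let $H^+=h_1+(0.9\log N+\Lambda)/\beta$. For a core vertex $i$, let $D(i)$ be the maximum of $h_1$ and the height of the tree hanging from $i$. Define the \emph{slack} $a(i)=\beta(H^+-D(i))$, and call $i$ \emph{deep} if $D(i)>h_1$.

If $D(i)>h\ge h_1$, the tree at $i$ contains a leaf of $G_h$. So there are at most $Y_h$ such vertices. By Proposition~\ref{prop:last}, the expected number on $\mathcal E$ of deep vertices with slack at most $j$ is at most $C\e^{j-\Lambda}$, for $j\ge0$. By Markov's inequality, with probability $1-O(\e^{-\Lambda/2})-o(1)$, pruning stops by round $H^+-\Lambda/(2\beta)$ and
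\[
\sum_{i\text{ deep}}\e^{-1.26a(i)}\le\e^{-\Lambda/2}.
\]

Mark each core vertex independently with probability $\gamma$, and let $I$ be the set of vertices that are deep or marked. Whp $|I|\le N\log N$. Vertices that are not deep have slack at least $0.9\log N$, so the sum above increases by $o(1)$ when it is extended to $I$.

Condition on the deleted edges and on $I$. Apply Proposition~\ref{prop:core}(i) to each $i\in I$ with $a=0.9a(i)$, and Proposition~\ref{prop:core}(ii) to each pair in $I$ with $b=(a(i)+a(i'))/10$. The failure probabilities add up to $O(\e^{-\Lambda/2})+o(1)$. Outside these failures,
\begin{equation}\label{eq:I}
D(i)+D(i')+\dst(i,i')\le2H^++2R+8
\end{equation}
for all $i,i'\in I$ whose components in the core are not cycles.

Tree components have diameter at most $2H^+$. It remains to bound the left side of \eqref{eq:I} for a pair $i,i'$ that maximizes it among all connected pairs of core vertices. This pair does not depend on the marks. If $\dst(i,i')\le\Lambda S$, the left side is at most $2H^++\Lambda S$. Otherwise, outside an event of probability $O(\e^{-c\Lambda})$, the component of the pair is not a cycle, and there is a marked vertex within distance $\Lambda S/2$ of each of $i$ and $i'$. If $i$ is not deep, replace it by such a marked vertex, and do the same for $i'$. This does not decrease $D$. Now \eqref{eq:I} and \eqref{eq:h1} give $\diam(G)\le2H+2R+C\Lambda S$.

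\medskip\noindent\emph{Case 2: $N\to\infty$, lower bound.}
Apply parts (i) and (ii) of Proposition~\ref{prop:core}, with $a=b=\log N$, to all branch vertices of the core. This shows that whp they lie in one component.

Let $h_2=h_1+\lfloor(0.9\log N-\Lambda)/\beta\rfloor$. By Proposition~\ref{prop:last}, with probability $1-O(\e^{-\Lambda})-o(1)$ the graph $G_{h_2}$ is regular and has between $2$ and $N^{1/4}$ leaves, none of them in a tree component. Let $i,i'$ be the two leaves with the smallest labels. They hang from core vertices that are determined by the deleted edges. By part (iii), whp neither of these core vertices lies in a cycle component, so $i$ and $i'$ are connected. Part (iv) and \eqref{eq:det} now give
\[
\diam(G)\ge2h_2+2R-2\lceil\Lambda S\rceil\ge2H+2R-C\Lambda S
\]
with probability $1-O(\e^{-c\Lambda})-o(1)$. This proves \eqref{eq:main}. Finally, $H\ge cS\log N$ by \eqref{eq:h1}. Hence $R=O(H)$ and $S=o(H)$, so $\diam(G)=\Theta_{\PR}(H)$.
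\end{proof}

\section{Pruning in continuous time}\label{sec:prune}
In this section we prove Propositions~\ref{prop:track} and~\ref{prop:last}. We generate the pairing while pruning it, as in \cite{JL}.

\begin{algo}[Pruning one edge at a time]
Give the half-edges independent uniform labels in $(0,1)$, and let a \emph{level} $u$ decrease from $1$.
\begin{itemize}
\item[(S1)] If there is no leaf, stop. Otherwise select the half-edge of a vertex that has been a leaf for the longest time.
\item[(S2)] Lower $u$ until it meets the label of another unpaired half-edge. Pair that half-edge with the selected one, delete the edge, and return to (S1).
\end{itemize}
\end{algo}

The algorithm passes through $G_1,G_2,\dots$ in order. Let $U_h$ be the level at which it reaches $G_h$. Let $A(u)$ and $Y(u)$ be the numbers of half-edges and leaves at level $u$, with $Y=0$ after the algorithm stops.

Let $B_i(u)\sim\mathrm{Bin}(d_i,u)$ be the number of labels below $u$ at vertex $i$. Only half-edges of leaves are ever selected. So, while the algorithm runs, the vertices of degree at least two are those with $B_i(u)\ge2$, and their degrees are $B_i(u)$. The total degree of the branch vertices is therefore
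\[
K(u)=\sum_iB_i(u)\mathbf 1\{B_i(u)\ge3\}.
\]
A direct computation and Lemma~\ref{lem:bin} give $\E K(u)=\kappa(u)$ and $\Var K(u)\le9\kappa(u)$.

A step changes $Y$ by $-2$, $0$ or $-1$, according to whether the partner is at a leaf, at a vertex of degree two, or at a branch vertex. In particular, $Y$ never increases as the algorithm proceeds.

\subsection{Concentration of the numbers of edges and leaves}
\begin{lemma}\label{lem:conc}
\begin{enumerate}[\upshape(a)]
\item Let $\ell u_0^2\ge1$. With probability at least $1-C(\ell u_0^2)^{-1/2}$, we have $|A(u)-\ell u^2|\le C(\ell u^2)^{3/4}$ at all levels $u\ge u_0$ that the algorithm reaches.
\item Let $u_0>\rho$ and $w(u_0)\ge1$. With probability at least $1-Cw(u_0)^{-1/4}$, we have $|Y(u)-y(u)|\le Cw(u)^{3/4}$ for all $u\ge u_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the time $t=\log(1/u)$, and write $A_t,Y_t,K_t,y_t,\kappa_t,w_t$ for the values at level $\e^{-t}$. Let $T$ be the time at which the algorithm stops. Before $T$, each unselected half-edge becomes the partner at rate one.

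(a) The process $A$ jumps by $-2$ at rate $A-1$. So $\e^{2t}(A_t-1)$, stopped at $T$, is a martingale. It follows that $\E[A_t-1;t<T]\le\ell\e^{-2t}+1$. Hence the martingale has variance at most $C\ell/u^2$ at any level $u$ with $\ell u^2\ge1$. Now apply Doob's inequality at the levels $2^ku_0$ and take a union bound.

(b) The process $Y$ jumps by $-2$ at rate $Y-1$ and by $-1$ at rate $K$. Therefore
\[
M_t=\e^{2(t\wedge T)}(Y_{t\wedge T}-1)-(Y_0-1)+\int_0^{t\wedge T}\e^{2s}K_s\,\dst s
\]
is a martingale, and $\E M_t^2\le\int_0^t\e^{4s}(4\E Y_s+\kappa_s)\,\dst s$. Define
\[
\hat Y_t=1+\e^{-2t}\Big(Y_0-1+M_t-\int_0^t\e^{2s}K_s\,\dst s\Big).
\]
Then $\hat Y=Y$ up to time $T$, and $\hat Y<1$ afterwards. So $|Y_t-y_t|\le1+|\hat Y_t-y_t|$ whenever $y_t\ge0$. On the other hand, $uy'(u)=2y(u)+\kappa(u)$ and $y(1)=Y_0$, which gives $y_t=\e^{-2t}(Y_0-\int_0^t\e^{2s}\kappa_s\,\dst s)$. By Minkowski's inequality,
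\begin{equation}\label{eq:L2}
\|Y_t-y_t\|_2\le2+\e^{-2t}\|M_t\|_2+3\int_0^t\e^{-2(t-s)}\kappa_s^{1/2}\,\dst s .
\end{equation}
Let $V<\infty$ be the supremum of $\E(Y_t-y_t)^2/w_t$ over $t\le\log(1/u_0)$. For such $t$ and $s\le t$, we have $\E Y_s\le(1+\sqrt V)w_s$ and $\kappa_s\le w_s\le2\e^{3(t-s)}w_t$. Substituting these bounds in \eqref{eq:L2} gives $V\le C(1+\sqrt V)$, so $V\le C$.

Define levels by $u_{j+1}=\min\{1,u_j(1+w(u_j)^{-1/4})\}$. By Chebyshev's inequality, $|Y(u_j)-y(u_j)|\le w(u_j)^{3/4}$ for all $j$, except with probability $C\sum_jw(u_j)^{-1/2}$. Since $w(\theta u)\ge\theta^2w(u)$, this sum is at most $Cw(u_0)^{-1/4}$. Finally, $Y$ is monotone and $y(u_{j+1})-y(u_j)\le Cw(u_j)^{3/4}$, so the bound extends to all $u\ge u_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:track}}
Write $\chi_j=\chi(v_j)$. By Lemma~\ref{lem:calc}, for $j\le h$,
\begin{equation}\label{eq:chi}
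\chi_j\le2(\zeta_h/\zeta_j)^{1/2}\chi_h,\qquad v_j\,w(v_j)^{-1/4}\le\chi_j\zeta_j .
\end{equation}
Let $\mathcal G$ be the event that both conclusions of Lemma~\ref{lem:conc} hold with $u_0=\rho+\zeta_h/8$. Then $\PR(\mathcal G)\ge1-C\chi_h$, and $Y(u_0)>0$ on $\mathcal G$. Put $\hat u_j=(A_j/\ell)^{1/2}$ and $z_j=\hat u_j-\rho$. Let $\sigma$ be the first $j$ with $z_j\notin[\zeta_j/2,2\zeta_j]$. Note that $z_0=\zeta_0$.

Suppose that $\mathcal G$ holds, $j\le h$ and $j<\sigma$. By \eqref{eq:chi} and the smallness of $\chi_h$, we have $A_j>A(u_0)$, so $U_j>u_0$. Lemma~\ref{lem:conc}(a) gives $|U_j-\hat u_j|\le Cv_jw(v_j)^{-1/4}$. Since $uy'(u)\le2w(u)$, Lemma~\ref{lem:conc}(b) then yields
\begin{equation}\label{eq:UY}
U_j-\rho\asymp\zeta_j,\qquad Y_j=(1+O(\chi_j))\,y(\hat u_j).
\end{equation}

Let $J_j$ be the number of edges of $G_j$ that join two leaves. Then $A_{j+1}=A_j-2Y_j+2J_j$, which can be written as
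\[
\hat u_{j+1}^2=\Big(\hat u_j-\frac{Y_j}{\ell\hat u_j}\Big)^2+\frac{2J_j-Y_j^2/A_j}{\ell}.
\]
By \eqref{eq:UY}, the expression in brackets equals $f(\hat u_j)+O(\chi_j\Psi(\hat u_j))$, and so it is at least $c\hat u_j$. Put $\xi_j=|2J_j-Y_j^2/A_j|/Y_j$, with $\xi_j=0$ if $Y_j=0$, and put $g(z)=f(\rho+z)-\rho$. Since $g(z_j)\ge c\zeta_j$ and $\Psi(\hat u_j)\asymp\zeta_j-\zeta_{j+1}$, we obtain
\begin{equation}\label{eq:rec}
z_{j+1}=(1+O(\Delta_j))\,g(z_j),\qquad\Delta_j:=(\chi_j+\xi_j)\frac{\zeta_j-\zeta_{j+1}}{\zeta_j}.
\end{equation}
By \eqref{eq:J}, $\E[\xi_j;j<\sigma]\le C(\ell v_j^2)^{-1/2}\le C\chi_j$. Using \eqref{eq:chi},
\[
\E\sum_{j<h\wedge\sigma}\Delta_j\le C\chi_h\zeta_h^{1/2}\int_{\zeta_h}^\infty z^{-3/2}\,\dst z\le C\chi_h .
\]
So with probability $1-C\chi_h$, the event $\mathcal G$ holds and this sum is below a small constant.

The function $g$ is increasing and concave with $g(0)=0$. Hence
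\begin{equation}\label{eq:contract}
|\log g(z)-\log g(z')|\le|\log z-\log z'|.
\end{equation}
As $\zeta_{j+1}=g(\zeta_j)$, \eqref{eq:rec} shows that $|\log(z_j/\zeta_j)|$ grows by at most $C\Delta_j$ in step $j$. Thus $\sigma>h$, and \eqref{eq:UY} holds for $j=h$. This gives the claims about $Y_h$ and $A_h$. Finally, $K_h\le K(1\wedge(\rho+C\zeta_h))$, and the right side has mean at most $Cw(v_h)$. Markov's inequality completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:last}}
\paragraph*{Regularity.}
Let $u_\pm=(1\pm\delta)\rho$. By \eqref{eq:h1} and \eqref{eq:UY}, whp $\rho<U_{h_1}<u_+$ and $Y_{h_1}\asymp N^{0.9}$. The function $\kappa(u)/u$ is nondecreasing, and $\kappa(u)/u^3$ is nonincreasing by Lemma~\ref{lem:bin}. By Chebyshev's inequality, whp
\[
K(u_\pm)=(1+O(\delta))N,\qquad K(\rho)-K(u_-)\ge\delta N/2 .
\]
Each step that lowers $K$ lowers it by at most three, and also lowers $Y$. So $K$ decreases by $O(N^{0.9})=o(\delta N)$ after level $U_{h_1}$. Therefore the algorithm stops before level $u_-$, and $U_h\in[u_-,u_+]$ for all $h\ge h_1$. Together with Lemma~\ref{lem:conc}(a), this proves the first two parts of \eqref{eq:reg}.

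For the third part, let $x\in[N^{-1/2},1/2]$ and $u=u_\pm$. Let $q$ and $V$ be the mean and the variance of $\sum_iQ_x(B_i(u))$. By Lemma~\ref{lem:bin} and \eqref{eq:Q},
\[
q=(1+O(\delta))\ell\rho^2(F(x)-x)\ge cNx .
\]
We have $Q_x(b)/b\le bx$. Treat the cases $b\le\sqrt N$ and $b>\sqrt N$ separately in the variance bound of Lemma~\ref{lem:bin}. This gives
\[
V\le9\sqrt N\,xq+9N^{-1/2}\sum_i\E[Q_x(B_i(u))^2]\le9\sqrt N\,xq+9N^{-1/2}(V+q^2).
\]
Hence $V\le CN^{-1/2}q^2$.

Apply Chebyshev's inequality, with relative error $\delta$, at the $O(\delta^{-1}\log N)$ points $x$ of a geometric grid with ratio $1+\delta$. The total failure probability is $O(\delta^{-3}N^{-1/2}\log N)=o(1)$. The estimate extends to all $x$, because $Q_x(b)/(1-x)$ is nondecreasing in $x$ and $Q_x(b)/x$ is nonincreasing in $x$. It extends to all levels in $[u_-,u_+]$, because $Q_x(b)$ is nondecreasing in $b$.

Let $\mathcal E$ be the event that $Y_{h_1}\asymp N^{0.9}$ and that all $G_h$ with $h\ge h_1$ are regular. We have shown that $\PR(\mathcal E)\to1$.

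\paragraph*{The number of leaves.}
Suppose that $G_h$ is regular. During the next round, $A$ and $K$ change by $O(\delta N)$. So at every step of that round, the partner is at a branch vertex with probability $(1+O(\delta))\gamma$, and at a leaf with probability $O(\delta\gamma)$. The round has $Y_h-J_h$ steps, and $J_h$ has conditional mean $O(\delta\gamma Y_h)$.

Put $\theta_\pm=\nu_*\pm C\delta\gamma$. It follows that the conditional mean of $Y_{h+1}$ is at most $\theta_+Y_h$. Since $\theta_\pm^k\asymp\e^{-\beta k}$ for $k\le2\beta^{-1}\log N$, iterating this bound up to the first irregular round proves the first inequality of the proposition.

In the other direction, $Y_h-Y_{h+1}$ is stochastically dominated by a sum of $Y_h$ independent variables with values in $\{0,1,2\}$ and mean $1-\theta_-$. So we can write $Y_{h+1}\ge\theta_-Y_h+X_h$, where $X_h$ has conditional mean zero and conditional variance at most $C\gamma Y_h$. Set $X_h=0$ from the first irregular round on. On $\mathcal E$,
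\[
\theta_-^{-k}Y_{h_1+k}\ge Y_{h_1}+\sum_{j<k}\theta_-^{-j-1}X_{h_1+j}.
\]
Given $Y_{h_1}$, the sum has variance at most $C\gamma Y_{h_1}\sum_{j<k}\theta_-^{-2j}\theta_+^j\le CY_{h_1}\e^{\beta k}$. Chebyshev's inequality proves the second inequality of the proposition.

Finally, let $\beta k\ge0.7\log N$. Then $Y_{h_1+k}\le N^{1/4}$ whp, by the first inequality. At most $N^{1/4}$ later steps lower $Y$, and each of them joins two leaves with probability $O(N^{-3/4})$. So whp no later step joins two leaves. The last edge of a tree component can only be deleted by such a step. \qed

\section{Distances after pruning}\label{sec:core}
In this section we prove Proposition~\ref{prop:core}. We explore the graph by pairing one half-edge at a time.

An unpaired half-edge of a discovered vertex is called \emph{free}. A step that pairs two free half-edges is a \emph{collision}. Let $Z$ be the number of free half-edges, let $K_D$ be the total degree of the discovered branch vertices, and let $A'$ be the number of possible partners in the current step. The starting half-edges have generation $0$. If a half-edge of generation $j$ discovers a vertex, the other half-edges of that vertex have generation $j+1$. A breadth-first search always pairs a free half-edge of the lowest generation.

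We use three observations. First, suppose that there are no leaves and that we start from one vertex. Each branch vertex of degree $b$ adds $b-2\ge b/3$ to $Z$, so
\begin{equation}\label{eq:Z}
2+K_D/3-2\,\#\{\text{collisions}\}\le Z\le2+K_D .
\end{equation}
Second, while $K_D\le K/2$, a step discovers a branch vertex with probability at least $K/(2A')$. So for any stretch of such steps between two stopping times,
\begin{equation}\label{eq:comp}
\E\sum_{\text{steps}}\frac1{A'}\le\frac2K\,\E\,\#\{\text{branch vertices discovered}\}.
\end{equation}
Third, suppose that each half-edge created in a step receives the weight $1-x$. A vertex of degree two then contributes the factor $1-x$. Averaged over the step, the branch vertices lower this factor by
\begin{equation}\label{eq:factor}
\frac1{A'}\sum_{i\text{ undiscovered}}Q_x(B_i).
\end{equation}

\subsection{Growth of a ball: proof of part (i)}
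Let $M=\lceil C_1a\rceil$, where the large constant $C_1$ is chosen in Step 2. We first obtain many free half-edges, and then try to grow from each of them in turn.

\paragraph*{Step 1: reaching $M/3$ free half-edges.}
Run a breadth-first search from $i$, and stop when $K_D\ge M$. By \eqref{eq:Z} and \eqref{eq:comp}, at any time the conditional probability of a further collision before we stop is at most $CM^2/N$.

We claim the following. Suppose that a generation begins with $Z_0\ge1$ free half-edges, and let $k\le2\beta^{-1}\log N$. Then the probability that the next $k$ generations pass without a collision and without stopping is at most
\begin{equation}\label{eq:slow}
C\big(M^C\e^{-\beta k}\big)^{\min(Z_0,2)}.
\end{equation}
Indeed, each step discovers a branch vertex with probability at least $p=(1-C\delta)\gamma$. Let $t_0=1-1/(M+2)$ and $t_{j+1}=t_j(1-p+pt_j)$. Give the weight $t_{k-j}$ to a free half-edge that is $j$ generations beyond the current one. The product of the weights, replaced by zero at a collision, is a supermartingale. It starts at $t_k^{Z_0}$, and it ends above $1/4$ on the event in question.

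To estimate $t_k$, note that $s_j=t_j/(1-t_j)$ satisfies $s_{j+1}=s_j(1-p/(1+pt_j))$. This gives $s_j\le s_0(1-p/2)^j$, and hence $\sum_jpt_j\le C\log M$. It also gives $s_{j+1}\le s_j(1-p)(1+Cpt_j)$. Therefore $t_k\le s_k\le CM^C(1-p)^k$, which proves \eqref{eq:slow}.

Now take $k=\lceil a/(2\beta)\rceil$. Say that Step 1 fails if it has two collisions, or if it has not stopped after $2k$ generations. If the component of $i$ is not a cycle, then a single collision cannot exhaust the free half-edges, by \eqref{eq:Z}. We distinguish four cases: no collision, one collision in the first $k$ generations, one collision in the last $k$ generations, and two collisions. The probability that Step 1 fails and the component is not a cycle is thus at most
\[
CM^C\big(\e^{-2a}+N^{-1}\e^{-a/2}+N^{-1}\e^{-a}+N^{-2}\big)\le C\e^{-1.4a},
\]
where we used $a\le\log N$. If Step 1 does not fail, it provides at least $M/3$ free half-edges within distance $2k$ of $i$. We call them \emph{roots}.

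\paragraph*{Step 2: reaching total degree $m$.}
Let $\varphi(x)=x+(1-C\delta)(F(x)-x)$, where $C$ is large enough that $\varphi(x)-x\le A^{-1}\sum_iQ_x(B_i)$ on $[N^{-1/2},1/2]$. Let $T$ be the first index with $\varphi^T(N^{-1/2})\ge1/3$. By Lemma~\ref{lem:orbit}, $T\le R$. Put $x_j=\varphi^{T-j}(N^{-1/2})$ for $0\le j\le T$, and let $\vartheta>0$ be a small constant.

A \emph{trial} is a breadth-first search from one unused root, in which only the descendants of that root are explored. The trial succeeds as soon as it has discovered branch vertices of total degree at least $\vartheta\sqrt N$, or as soon as the overall total $K_D$ reaches $m$. It fails at its first collision, or after $T$ generations.

Give the weight $1-x_j$ to the free half-edges of generation $j$ in the trial. Let $\Pi$ be the product of these weights, and set $\Pi=1$ at a collision. We have $\Pi\le1$, $A'\le A$ and $Q_x(b)\le b$. So, by \eqref{eq:factor}, the conditional mean of the increment of $\Pi$ in one step is at most
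\[
\frac{K_D+Z}{A'}\le\frac{3m}{A'} .
\]
Initially $\Pi\le2/3$. By \eqref{eq:comp}, the final value of $\Pi$ has mean at most $2/3+C\Lambda_0\vartheta$. If the trial fails, this value is at least $(1-N^{-1/2})^{1+\vartheta\sqrt N}\ge1-2\vartheta$. Hence, for small $\vartheta$, each trial succeeds with conditional probability at least $1/4$.

A trial uses up at most two roots, so at least $M/6$ trials are available. After $\lceil\Lambda_0/\vartheta\rceil$ successes we have $K_D\ge m$. If $C_1$ is large, this happens except with probability $C\e^{-2a}$. All discovered vertices lie within distance $2k+T\le R+a/\beta+2$ of $i$. \qed

\subsection{Meeting of two balls: proof of part (ii)}\label{sec:meet}
The event in part (ii) requires $r(i)$ and $r(i')$ to be finite. Run a breadth-first search from $i$ until $K_D\ge m$. The resulting \emph{first ball} has radius at most $r(i)$. During the search, a collision is $O(N^{-1/2})$ times as likely as the discovery of a branch vertex, and there are at most $m$ such discoveries. So there are at most $m/12$ collisions, except with probability $\e^{-c\sqrt N}$. By \eqref{eq:Z}, the first ball then has at least $m/6$ free half-edges.

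If $i'$ has been discovered, we are done. Otherwise run a breadth-first search from $i'$, and call it a \emph{hit} when a step reaches a free half-edge of the first ball. As long as the branch vertices of the second ball have total degree less than $m$, at least $K-2m-1$ partners lead to a hit or to a new branch vertex. So the argument above applies again. Except with probability $\e^{-c\sqrt N}$, by radius $r(i')$ the second ball either makes a hit or has at least $m/6$ free half-edges.

In the latter case, continue the second search for $k=\lceil b/\beta\rceil$ further complete generations. Each step is a hit with probability at least $m/(6A')$. The number of free half-edges of the second ball can fall below $m/12$ only after at least $m/24-1$ collisions that occur while this number is at most $m/6+2$. At such times a collision is at most twice as likely as a hit. So the probability that this happens before a hit is at most $\e^{-c\sqrt N}$.

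If it does not happen, then every generation has at least $m/24$ steps. The probability of no hit is then at most
\[
\exp\Big(-\frac{km^2}{144A}\Big)\le\exp(-c\Lambda_0^2b),
\]
because $A\asymp N/\beta$. The constant $c$ in this display does not depend on $\Lambda_0$, and we choose $\Lambda_0$ so that $c\Lambda_0^2\ge30$. A hit implies $\dst(i,i')\le r(i)+r(i')+k+2$. \qed

\subsection{Cycles and the lower bound: proof of parts (iii) and (iv)}
For part (iii), let $i$ have degree two, and follow the path of degree-two vertices that leaves $i$ through one half-edge. It ends at the other half-edge of $i$ or at one of the $K$ half-edges of branch vertices, all with equal probability. This gives the first claim. The expected number of components that are cycles of length $k$ equals
\[
\frac1{2k}\prod_{j<k}\frac{A-K-2j}{A-1-2j}\le\frac{(1-\gamma/2)^k}{2k},\qquad k\le(A-K)/2.
\]
Summing over $k\ge\Lambda S$ gives the second claim.

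For part (iv), put $T=R-\lceil\Lambda S\rceil$. We may assume that $T\ge1$. By the definition of $R$ and Lemma~\ref{lem:calc}(iv), $F^T(N^{-1/2})\le C\e^{-2c_2\Lambda}$ for some constant $c_2>0$. Let $\vartheta=\e^{-c_2\Lambda}$ and $m'=\vartheta\sqrt N$. We may assume that $\Lambda$ is large.

Run a breadth-first search from $i$ and $i'$ together for $T$ generations. Stop early if $Z\ge m'$, if there is a collision, or if another leaf is discovered. If $\dst(i,i')\le2T$, then the search stops early. It discovers at most $m'$ branch vertices, and $K_D\le3m'$ before the last step. By \eqref{eq:comp}, it stops at a collision or at a leaf with probability at most
\[
\frac{2m'(m'+Y)}{K}\le C\vartheta^2+o(1).
\]

The search has at most $m'T=o(\delta A)$ steps, so $A'\ge(1-\delta)A$ throughout. Let $\varphi(x)=x+(1+C\delta)(F(x)-x)$ and $x_j=\varphi^{T-j}(1/m')$. By Lemma~\ref{lem:orbit} and the concavity of $F$,
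\[
x_0\le(1+o(1))\,\vartheta^{-1}F^T(N^{-1/2})\le C\vartheta .
\]
Give the weight $1-x_j$ to the free half-edges of generation $j$, and let $\Pi$ be the product of the weights. A collision or a leaf contributes a factor of at least one. So \eqref{eq:reg} and \eqref{eq:factor} show that $\Pi$ is a submartingale. It starts at $(1-x_0)^2$ and never exceeds one, and it is at most $1/\e$ when $Z\ge m'$. Therefore the search stops with $Z\ge m'$ with probability at most $Cx_0\le C\vartheta$. \qed

\section{Evaluation of the formula: proofs of the corollaries}\label{sec:cor}
In this section, constants may also depend on the bounds in the hypotheses. We use the identity
\begin{equation}\label{eq:Psi'}
\Psi'(x)=1-\nu+\phi(x),\qquad\phi(x):=\sum_{i:\,d_i\ge3}\frac{d_i(d_i-1)}{\ell}\big(1-(1-x)^{d_i-2}\big).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:near}]
Put $a=1$ in case (a) and $a=\tau-3$ in case (b), so that $1/\eta=(a+2)/a$. Let $x_n=n^{-1/(a+2)}$. Then $\phi(x)\le Cx^a$ for all $x$, and
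\[
\phi(x)=(b_n+o(1))x^a\qquad\text{whenever }x_n\ll x\ll1,
\]
where $b_n\asymp1$. In case (a) this follows from uniform integrability. There $b_n=\ell^{-1}\sum_id_i(d_i-1)(d_i-2)$, which is bounded below because $\nu\to1$ and there are at least $c_0\ell$ leaves. In case (b) it follows from summation by parts and dominated convergence.

Let $\bar x=\max(|\eps|^{1/a},x_n)$. Then $\Psi(x)\asymp x^{1+a}$ for $x\ge C\bar x$. So the orbit $(v_h)$ needs $O(\bar x^{-a})$ steps to fall below $C\bar x$.

Suppose that $\eps<0$ and $L\to\infty$. Then $\rho=R=0$ and $S\asymp1/|\eps|$. Below $C\bar x$ we have $v_{h+1}/v_h=\nu-O(v_h^a)$, and the error terms have a bounded sum. Also $y(v_h)\asymp n|\eps|v_h^2$ and $y(\bar x)\asymp L$. Thus $2H=\log L/\log(1/\nu)+O(1/|\eps|)$.

Suppose that $L=O(1)$. Then $N=O(1)$, $v_H\asymp x_n$ and $w(v_H)\asymp1$. So $S=\ell v_H^2/w(v_H)\asymp n^\eta$. The orbit needs $O(S)$ steps to go from $C\bar x$ to $v_H$, so $H=O(n^\eta)$. Also $S=O(H)$, by Case 1 of the proof of Theorem~\ref{thm:main}. Hence $H\asymp n^\eta$.

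Suppose that $\eps>0$ and $L\to\infty$. Integrating \eqref{eq:Psi'} gives $b_n\rho^a\sim(a+1)\eps$. Hence $\gamma\sim a\eps$, $N\asymp L$ and $S\asymp1/\eps$. Lemma~\ref{lem:calc}(v) gives $H=\beta^{-1}\log L+O(1/\eps)$. Since $F(x)/x=\nu-O(\eps x^a)$ and $F(x)/x\ge1+\gamma/2$ on $(0,1/2]$, we get $2R=\log L/\log\nu+O(1/\eps)$. Finally, $1+2/a=1/\eta$.

In all three cases $\sum_id_i^2=(1+\nu)\ell$, so the results also hold for $\UM$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:super}]
In both cases $\rho\ge c$, and a positive fraction of the vertices have degree at least three. So $N=\kappa(\rho)\asymp n$ and $S\asymp1$. By Lemma~\ref{lem:calc}(v), $H=\beta^{-1}\log n+O(1)$.

In case (a), $F(x)=\nu x(1-O(x^{s\wedge1}))$, so $2R=\log n/\log\nu+O(1)$. In case (b), $F(x)\asymp x^{\tau-2}$ on $[N^{-1/2},1]$. Each iteration then multiplies $\log(1/x)$ by $\tau-2$, up to a bounded additive error. Hence $R=\log\log n/|\log(\tau-2)|+O(1)$.
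\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
By \eqref{eq:Psi'} and the convergence in $\ell^3$, locally uniformly in $u$,
\[
n^{\eta+\alpha}\Psi(un^{-\alpha})\to\Psi_\theta(u)/\mu-\lambda u,\qquad y(un^{-\alpha})\to u(\Psi_\theta(u)-\lambda\mu u).
\]
Since $\boldsymbol\theta\notin\ell^2$, we have $\Psi_\theta(u)/u\to\infty$. It follows that $v_H\asymp n^{-\alpha}$ and $N\le\sum_i(d_i\rho)^3=O(1)$. Thus $w(v_H)\asymp1$, $S\asymp n^\eta$ and $R=O(S)$, which proves the first claim. For the second claim, Fatou's lemma shows that $n^{-\eta}\int_{v_H}^1\dst x/\Psi(x)\to\infty$.
\end{proof}

\appendix
\section{Technical lemmas}
Let $J$ be the number of pairs inside a fixed set of $Y$ points, in a uniform pairing of $A\ge4$ points. The indicators of two overlapping pairs are negatively correlated, and those of two disjoint pairs have covariance $O(A^{-3})$. Therefore
\begin{equation}\label{eq:J}
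\E J=\frac{Y(Y-1)}{2(A-1)},\qquad\Var J\le\frac{CY^2}{A}.
\end{equation}

\begin{lemma}\label{lem:bin}
Let $g$ be nondecreasing, with $g(b)=0$ for $b\le2$, and suppose that $g(b)/(b(b-1)(b-2))$ is nonincreasing for $b\ge3$. If $B\sim\mathrm{Bin}(d,u)$, then $u^{-3}\E g(B)$ is nonincreasing in $u$, and
\[
\Var g(B)\le9\,\E[g(B)^2/B;\,B\ge3].
\]
This applies to $g(b)=b\mathbf 1\{b\ge3\}$ and to $g=Q_x$.
\end{lemma}

\begin{proof}
Write $g(b)=b(b-1)(b-2)\tilde g(b)$. For $d\ge3$,
\[
\E g(B)=d(d-1)(d-2)u^3\,\E\tilde g(3+\mathrm{Bin}(d-3,u)),
\]
which proves the first claim. The hypotheses imply $0\le g(b)-g(b-1)\le3g(b)/b$. With $B'\sim\mathrm{Bin}(d-1,u)$, the Efron--Stein inequality gives
\[
\Var g(B)\le du\,\E[(g(B'+1)-g(B'))^2]=\E[B(g(B)-g(B-1))^2].
\]
The second claim follows.
\end{proof}

For independent $B_i\sim\mathrm{Bin}(d_i,\rho)$ we have
\[
\sum_i\E[B_i(1-(1-x)^{B_i-1})]=\ell\rho f(\rho x),\qquad\sum_i\E[B_i;B_i\ge2]=\ell\rho f(\rho)=\ell\rho^2 .
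\]
Subtracting $x$ times the second identity from the first gives
\begin{equation}\label{eq:Q}
\sum_i\E Q_x(B_i)=\ell\rho^2(F(x)-x).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:calc}]
The function $\Psi'$ is nondecreasing and concave, with $\Psi(\rho)=0$ and $\Psi'(\rho)\ge0$. This proves the bounds on $\Psi$ in (i), and the claims about $\Psi'$ and $y$ in (ii). By (i), $\chi(u)$ lies between one and two times $w(u)^{-1/4}u/z$. This quantity is a constant multiple of $\Psi'(u)^{-1/4}u^{1/2}/z$, which proves the rest of (ii).

By Assumption~\ref{ass}, $\rho\le f(1)\le1-c_0$, and at least $c_0\ell/2$ vertices have degree between $2$ and $2/c_0$. Hence $f'(\rho)\ge c$ and $f(1)-f(\rho)\ge c$. The concavity of $f$ then gives $f(u)-\rho\ge cz$.

For (iii), note that $\Psi''$ is nonincreasing. So for $u\ge\rho$,
\[
u\Psi'(u)\ge u\Psi'(u)-\Psi(u)=\int_0^us\Psi''(s)\,\dst s\ge\tfrac12u^2\Psi''(u).
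\]
The concavity of $\Psi'$ now gives $\Psi'(\theta u)\le(2\theta-1)\Psi'(u)$, and the bounds on $w(\theta u)/w(u)$ follow. If $u\le2\rho$, then $w(u)\le16N$. If $u>2\rho$, then $w(u)\le4y(u)$ by (i).

For (iv), we have $Q_x(b)\ge bx(1-x)$ for $b\ge3$. So \eqref{eq:Q} and $\kappa(\rho)=\ell\rho^2\gamma$ give $F(x)-x\ge\gamma x(1-x)$, and hence $R\le C\gamma^{-1}\log N$. If $2\rho\le1$, then $y(2\rho)\ge w(2\rho)/4\ge N>1$. So $v_H\le2\rho$ in all cases, and (iii) gives $\gamma\le\Psi'(v_H)\le3\gamma$. Also $\beta\asymp\gamma$, because $\nu_*\ge c$.

For (v), let $j\ge h$. By (i) and (iii),
\[
\log(\zeta_{j+1}/\zeta_j)=-\beta-O(\gamma\zeta_j/\rho),\qquad\zeta_j\le\rho(1-\gamma)^{j-h}.
\]
The error terms therefore have a bounded sum. The claim follows because $y(v_j)\asymp N\zeta_j/\rho$.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $N\to\infty$, and let $\varphi(x)=x+(1+t)(F(x)-x)$ with $t=O(\delta)$. Then $\varphi^j(x)=(1+o(1))F^j(x)$, uniformly over $x\in[N^{-1/2},1/2]$ and over all $j$ up to and including the first one with $\varphi^j(x)>1/2$.
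\end{lemma}

\begin{proof}
For $0<x\le1/2$,
\[
\Big|\log\frac{\varphi(x)}{F(x)}\Big|\le C\delta\Big(1-\frac x{F(x)}\Big)\le C\delta\log\frac{\varphi(x)}x .
\]
Along the orbit of $\varphi$, the right side telescopes to $O(\delta\log N)=o(1)$. These errors are not amplified by later iterations, because $F$ satisfies \eqref{eq:contract}.
\end{proof}

\end{document}
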